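# A short proof of Matoušek's theorem on metric completions in finite representation type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a finite dimensional hereditary algebra of finite representation type. Matoušek's theorem says that the completion of $D^b(\operatorname{mod}A)$ with respect to a good metric $\{B_i\}$ is $(\bigcap_i B_i)^\perp$. We prove it using one elementary lemma about descending chains of finite dimensional vector spaces, applied twice. The proof needs no structure theory of infinite dimensional modules, and it computes the completion of every locally finite triangulated category with respect to every metric. For metrics that are not good, the original formula requires a correction, which we supply.

## 1. Introduction

### 1.1. Definitions

We use Neeman's construction [N1, N2], with the conventions of [M1]. Let $\mathcal T$ be a triangulated category. All subcategories are full and closed under isomorphisms. For a class of objects $\mathcal X$, write

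- $\operatorname{smd}\mathcal X$ for the direct summands of objects of $\mathcal X$;
- $\Sigma^{\mathbb Z}\mathcal X$ for $\bigcup_{j\in\mathbb Z}\Sigma^j\mathcal X$;
- $\mathcal X^\perp$ for the objects $Z\in\mathcal T$ with $\operatorname{Hom}(X,Z)=0$ for all $X\in\mathcal X$.

A *metric* is a chain $B_1\supseteq B_2\supseteq\cdots$ of extension-closed subcategories containing $0$, called *balls*. It is *good* if $\Sigma^{\pm1}B_{i+1}\subseteq B_i$ for all $i$.

Consider a sequence $E_1\to E_2\to\cdots$, with transition maps $f_{a,b}\colon E_a\to E_b$. It is *Cauchy* ("good Cauchy" in [M1]) if, for each $i\ge 1$ and $j\in\mathbb Z$, we have $\Sigma^j\operatorname{cone}(f_{a,b})\in B_i$ whenever $b\ge a\gg0$.

An additive functor $F\colon\mathcal T^{\mathrm{op}}\to\mathrm{Ab}$ is *compactly supported* if for each $j\in\mathbb Z$ there is an $i$ with $F(\Sigma^jB_i)=0$.

Put $YX=\operatorname{Hom}(-,X)$. The *completion* $\mathfrak S(\mathcal T)$ is the category of compactly supported functors that are isomorphic to $\varinjlim YE_n$ for some Cauchy sequence. Neeman [N1] proved that it is triangulated. Its shift is $F\mapsto F\circ\Sigma^{-1}$, and its distinguished triangles are those isomorphic to colimits of Cauchy sequences of distinguished triangles.

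For $\mathcal T=D^b(\operatorname{mod}A)$ with $A$ finite dimensional and hereditary, [M1] also uses a subcategory $\mathfrak S'(\mathcal T)$ of the unbounded derived category $D(A)$. It consists of the homotopy colimits $E$ of Cauchy sequences in $\mathcal T$ for which $\operatorname{Hom}(-,E)|_{\mathcal T}$ is compactly supported.

### 1.2. Previous results

Put $\mathcal B=\bigcap_iB_i$. The main theorem of [M1] is the following.

**Theorem** (Matoušek [M1, Theorem 1.1]). *Let $A$ be a finite dimensional hereditary algebra of finite representation type over a field. The completion of $D^b(\operatorname{mod}A)$ with respect to a good metric is $\mathcal B^\perp$.*

Theorem 3.7 of [M1] states this as an equality inside $D(A)$. It also asserts that $\mathfrak S'(\mathcal T)=(\Sigma^{\mathbb Z}\mathcal B)^\perp$ for an arbitrary metric.

The main difficulty is to show that the completion contains no new objects. The proof in [M1] does this in four steps.

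1. It passes to $D(A)$ using Neeman's theory of good extensions.
2. It splits unbounded complexes into their cohomology, and deduces that objects of the completion are bounded.
3. It decomposes the cohomology modules by Auslander's theorem [Au] that every module over a representation-finite artinian ring is a direct sum of finitely generated indecomposables.
4. It shows that the multiplicities in this decomposition are finite.

Cummings and Gratz [CG] computed the completions for metrics given by aisles of $t$-structures. Later work of Matoušek treats tame hereditary algebras and commutative noetherian hereditary rings [M2], and constant metrics and certain weighted projective lines [M3]. I know of no proof in the literature of the theorem above other than the one in [M1].

### 1.3. What is new

Let $K$ be a field. In this paper, a $K$-linear triangulated category is *locally finite* if

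- its Hom-spaces are finite dimensional and its idempotents split;
- for each object $X$, there are only finitely many indecomposables $M$, up to isomorphism, with $\operatorname{Hom}(X,M)\ne0$ or $\operatorname{Hom}(M,X)\ne0$.

By induction on $\dim\operatorname{End}(X)$, every object $X$ is then a finite direct sum of indecomposables.

For $A$ as in Matoušek's theorem, $D^b(\operatorname{mod}A)$ is locally finite. Indeed, its objects are the finite sums of objects $\Sigma^jM$, where $M$ runs through the finitely many indecomposables of $\operatorname{mod}A$ [Ha]. The space $\operatorname{Hom}(\Sigma^jM,\Sigma^kM')=\operatorname{Ext}_A^{k-j}(M,M')$ is finite dimensional, and it is zero unless $k-j\in\{0,1\}$. Finally, idempotents split in the bounded derived category of any abelian category [BS].

**Theorem A.** *Let $\mathcal T$ be a locally finite triangulated category with an arbitrary metric $\{B_i\}$. Put*
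$$\mathcal N=\bigcap_i\operatorname{smd}B_i,\qquad \mathcal P=(\Sigma^{\mathbb Z}\mathcal N)^\perp .$$

*(a) The Yoneda embedding restricts to a triangle equivalence $\mathcal P\to\mathfrak S(\mathcal T)$.*

*(b) If the metric is good, then $\mathcal P=\mathcal B^\perp$. If the balls are closed under direct summands, then $\mathcal P=(\Sigma^{\mathbb Z}\mathcal B)^\perp$.*

*(c) If $\mathcal T=D^b(\operatorname{mod}A)$ with $A$ as in Matoušek's theorem, then $\mathfrak S'(\mathcal T)=\mathcal P$ inside $D(A)$.*

The main contribution is the proof. Steps 1–4 above are replaced by two applications of the Lemma in Section 2, whose proof is a dimension count. The category $D(A)$ appears only in (c), to translate the finished result into the notation of [M1].

The statement also improves on [M1] in two ways.

- **It is more general.** It covers, for example, cluster categories of Dynkin type and stable module categories of representation-finite self-injective algebras.
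- **It corrects the formula for arbitrary metrics.** The formula $(\Sigma^{\mathbb Z}\mathcal B)^\perp$ in the arXiv version of [M1, Theorem 3.7] is false for some metrics that are not good, even when $A=K$ (Section 3). One must take summands before intersecting the balls. The statement for good metrics is unaffected.

Section 4 gives a short proof of the second main result of [M1], on preimage metrics.

**Sources of the ideas.** The Lemma is a Mittag-Leffler condition. Using a descending chain condition to split a direct limit goes back to Bass [Ba]. Observation $(*)$ below is the uniqueness half of Neeman's factorisation lemma [N1], which [M1, Proposition 3.1] also applies with the colimit itself as target. The use of $N\oplus\Sigma N$ in (b) is a standard device from the theory of dense subcategories; compare [Th]. Cohomological functors on a locally finite triangulated category are known to be direct sums of representables (see [Kr]), but we do not use this structure theorem.

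## 2. Proof of Theorem A

**Lemma.** *Let $E_1\to E_2\to\cdots$ be any sequence in $\mathcal T$. For each $a$ there is $b\ge a$ such that $f_{a,b}$ factors through $f_{a,n}$ for all $n\ge b$.*

*Proof.* For an object $M$, the subspaces
$$V_n(M)=\operatorname{Hom}(E_n,M)\circ f_{a,n}\ \subseteq\ \operatorname{Hom}(E_a,M)\qquad(n\ge a)$$
form a descending chain. The sum of $\dim V_n(M)$ over the isomorphism classes of indecomposables $M$ is finite and non-increasing in $n$. It is therefore constant from some $b$ on. So for $n\geq b$ we have $V_n(M)=V_b(M)$ for all indecomposable $M$, and hence for all $M$ by additivity. In particular, $f_{a,b}\in V_b(E_b)=V_n(E_b)$. ∎

### Proof of (a)

We identify objects of $\mathcal T$ with their representable functors. By Yoneda's lemma, a map $X\to F$ is then an element of $F(X)$.

**Every $F\in\mathfrak S(\mathcal T)$ is representable.** Write $F=\varinjlim E_n$ for a Cauchy sequence, with canonical maps $\varphi_n\colon E_n\to F$. The functor $F$ is cohomological, since direct limits are exact, and it vanishes on some ball $B_i$. Choose $a$ with $\operatorname{cone}(f_{a,n})\in B_i$ for all $n\ge a$. The exact sequence
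$$0=F(\operatorname{cone}f_{a,n})\to F(E_n)\to F(E_a)$$
shows that, for $n\geq a$,
$$\text{a map }E_n\to F\text{ is determined by its composite with }f_{a,n}.\tag{$*$}$$

Apply the Lemma to $a$. This gives $b\geq a$ and maps $g_n\colon E_n\to E_b$ with $g_nf_{a,n}=f_{a,b}$ for all $n\ge b$. Then
$$\varphi_bg_nf_{a,n}=\varphi_a=\varphi_nf_{a,n},$$
so $\varphi_n=\varphi_bg_n$ by $(*)$. Since $F$ is the union of the images of these $\varphi_n$, the map $\varphi_b$ is surjective.

Apply the Lemma again, to $b$, and call the resulting index $c$. Suppose that $h\colon Z\to E_b$ in $\mathcal T$ satisfies $\varphi_bh=0$. By the definition of a direct limit, $f_{b,n}h=0$ for large $n$, and hence $f_{b,c}h=0$. Thus $f_{b,c}$ kills the kernel of the surjection $\varphi_b$, so $f_{b,c}=s\varphi_b$ for some $s\colon F\to E_c$. Now
$$\varphi_cs\varphi_b=\varphi_cf_{b,c}=\varphi_b,$$
which gives $\varphi_cs=1_F$. So $F$ is a retract of $E_c$. It is representable because idempotents split in $\mathcal T$.

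**An object $X\in\mathcal T$ lies in $\mathfrak S(\mathcal T)$ if and only if $X\in\mathcal P$.** Constant sequences are Cauchy. So $X$ lies in $\mathfrak S(\mathcal T)$ exactly when it is compactly supported, that is, when each shift of $X$ lies in $\bigcup_iB_i^\perp$. It therefore suffices to show that
$$\bigcup_iB_i^\perp=\mathcal N^\perp .$$
The inclusion $\subseteq$ holds because $\mathcal N\subseteq\operatorname{smd}B_i$. Conversely, let $Z\in\mathcal N^\perp$. Only finitely many indecomposables admit a nonzero map to $Z$, and none of them lies in $\mathcal N$. For large $i$, none of them lies in $\operatorname{smd}B_i$, and so $Z\in B_i^\perp$.

Thus $Y\colon\mathcal P\to\mathfrak S(\mathcal T)$ is an equivalence. The subcategory $\mathcal P$ is thick, being the orthogonal of a class closed under shifts. The functor $Y$ commutes with $\Sigma$ and sends each distinguished triangle to the colimit of the corresponding constant sequence of triangles. So it is a triangle equivalence. ∎

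### Proof of (b)

If the balls are closed under summands, then $\mathcal N=\mathcal B$ and there is nothing to prove.

Suppose that the metric is good. Then $\mathcal B$ is closed under $\Sigma^{\pm1}$. Given $N\in\mathcal N$ and $i\geq 1$, choose $N'$ with $W=N\oplus N'\in B_{i+1}$. The endomorphism $0\oplus1$ of $W$ has cone $N\oplus\Sigma N$. This cone is an extension of $\Sigma W$ by $W$, so it lies in $B_i$. Since $i$ was arbitrary, $N\oplus\Sigma N\in\mathcal B$. Therefore
$$\mathcal B\subseteq\Sigma^{\mathbb Z}\mathcal N\subseteq\operatorname{smd}\mathcal B,$$
and $\mathcal P=\mathcal B^\perp$. ∎

Parts (a) and (b) prove Matoušek's theorem as stated in §1.2.

### Proof of (c)

We use the following standard fact [N3, Lemma 2.8]. If $C$ is a compact object of a triangulated category with coproducts, then the canonical map
$$\varinjlim\operatorname{Hom}(C,E_n)\to\operatorname{Hom}(C,\operatorname{hocolim}E_n)$$
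is bijective. This applies to every $C\in\mathcal T$, because these objects are perfect complexes and hence compact in $D(A)$.

Let $E\in\mathfrak S'(\mathcal T)$. By this fact, $\operatorname{Hom}(-,E)|_{\mathcal T}$ lies in $\mathfrak S(\mathcal T)$. By (a), it is isomorphic to $YX$ for some $X\in\mathcal P$. By Yoneda's lemma, the isomorphism is induced by a map $X\to E$. Evaluating at the shifts of $A$ shows that this map is an isomorphism on cohomology, so $E\cong X$.

Conversely, an object of $\mathcal P$ is compactly supported by (a), and it is the homotopy colimit of its constant sequence. ∎

## 3. Why the formula needs direct summands

Let $\mathcal T=D^b(\operatorname{mod}K)$, and put
$$B_i=\{X:\ H^j(X)=0\text{ for }j\ne0,\ \text{ and }2^i\text{ divides }\dim H^0(X)\}.$$
The long exact cohomology sequence shows that each $B_i$ is closed under extensions, so these subcategories form a metric. Here $\mathcal B=0$, so $(\Sigma^{\mathbb Z}\mathcal B)^\perp=\mathcal T$.

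On the other hand, let $F$ be compactly supported. For each $j$ there is an $i$ with $F(\Sigma^jK^{2^i})=0$. By additivity $F(\Sigma^jK)=0$ for all $j$, so $F=0$. Thus the completion is $0$, not $\mathcal T$. This agrees with Theorem A, since $K\in\mathcal N$.

The proof of [M1, Theorem 3.7] assumes that an indecomposable outside $\operatorname{smd}(\Sigma^{\mathbb Z}\mathcal B)$ lies outside $\operatorname{smd}B_i$ for large $i$. In the example, this fails for $K$. The proof of (b) shows that the assumption does hold for good metrics, and for metrics whose balls are closed under summands.

## 4. Preimage metrics

The second main result of [M1] holds for arbitrary triangulated categories.

**Theorem B** ([M1, Theorem 1.3]). *Let $G\colon\mathcal S\to\mathcal T$ be a triangle functor with a fully faithful left adjoint $L$ and a fully faithful right adjoint $R$. Let $\{B_i\}$ be a metric on $\mathcal T$, and give $\mathcal S$ the metric $\{G^{-1}(B_i)\}$. Then $-\circ G\colon\mathfrak S(\mathcal T)\to\mathfrak S(\mathcal S)$ is a triangle equivalence with quasi-inverse $-\circ L$.*

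The first two paragraphs of the proof follow the construction of induced functors by Sun and Zhang [SZ]. The last paragraph replaces the analysis of null sequences and conservative functors in [M1]. It can be seen as a direct form of Zhang's recollement argument for good metrics, which is recorded in [M1].

*Proof.* The subcategories $G^{-1}(B_i)$ form a metric because $G$ preserves distinguished triangles. The adjoints of a triangle functor are triangle functors, and the adjunctions are compatible with $\Sigma$ [N4, Lemma 5.3.6]. Full faithfulness gives $GL\cong1\cong GR$. So each of $L$, $G$ and $R$ sends the $i$-th ball into the $i$-th ball. Consequently each preserves Cauchy sequences, and precomposition with each preserves compact support.

For sequences $(E_n)$ in $\mathcal T$ and $(E'_n)$ in $\mathcal S$, adjunction gives
$$\bigl(\varinjlim YE_n\bigr)\circ G\cong\varinjlim Y(RE_n),\qquad \bigl(\varinjlim YE'_n\bigr)\circ L\cong\varinjlim Y(GE'_n).$$
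These isomorphisms are natural in the sequences and compatible with $\Sigma$. Hence $-\circ G$ and $-\circ L$ restrict to functors between the completions. Applying the isomorphisms to Cauchy sequences of triangles shows that both are triangle functors.

For $F\in\mathfrak S(\mathcal T)$ we have $F\circ G\circ L\cong F$ naturally, because $GL\cong 1$. Now let $H\in\mathfrak S(\mathcal S)$. The functor $G$ inverts each counit map $LGX\to X$. So all shifts of the cone of this map lie in $\operatorname{Ker}G$, which is contained in every ball. Since $H$ is cohomological and vanishes on some ball, it also inverts the counit. Thus $H\cong H\circ L\circ G$, naturally in $H$. ∎

## References

[Au] M. Auslander, *Representation theory of Artin algebras II*, Comm. Algebra 1 (1974), 269–310.

[Ba] H. Bass, *Finitistic dimension and a homological generalization of semi-primary rings*, Trans. Amer. Math. Soc. 95 (1960), 466–488.

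[BS] P. Balmer and M. Schlichting, *Idempotent completion of triangulated categories*, J. Algebra 236 (2001), 819–834.

[CG] C. Cummings and S. Gratz, *Metric completions of discrete cluster categories*, arXiv:2407.17369.

[Ha] D. Happel, *Triangulated categories in the representation theory of finite dimensional algebras*, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

[Kr] H. Krause, *Report on locally finite triangulated categories*, J. K-Theory 9 (2012), 421–458; arXiv:1101.3233.

[M1] C. Matoušek, *Metric completions of triangulated categories from finite dimensional algebras*, arXiv:2409.01828.

[M2] C. Matoušek, *Metric completions of triangulated categories from hereditary rings*, arXiv:2508.20283.

[M3] C. Matoušek, *Comparing metric completions of triangulated categories with Verdier quotients*, arXiv:2610.39035.

[N1] A. Neeman, *The categories $\mathcal T^c$ and $\mathcal T^b_c$ determine each other*, arXiv:1806.06471 (2018 version).

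[N2] A. Neeman, *Metrics on triangulated categories*, J. Pure Appl. Algebra 224 (2020); arXiv:1901.01453.

[N3] A. Neeman, *The Grothendieck duality theorem via Bousfield's techniques and Brown representability*, J. Amer. Math. Soc. 9 (1996), 205–236.

[N4] A. Neeman, *Triangulated categories*, Ann. of Math. Stud. 148, Princeton University Press, 2001.

[SZ] Y. Sun and Y. Zhang, *Ladders and completion of triangulated categories*, Theory Appl. Categ. 37 (2021), 95–106.

[Th] R. W. Thomason, *The classification of triangulated subcategories*, Compositio Math. 105 (1997), 1–27.
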